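\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\LW}{L^2(N_0\bs G;\psi)}
\newcommand{\CW}{C_c^\infty(N_0\bs G;\psi)}
\newcommand{\EE}{\mathscr{E}^2}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{A short proof of the Plancherel formula for $L^2(N_0\backslash G;\psi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

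\begin{abstract}
Let $G$ be a quasi-split $p$-adic group and $\psi$ a nondegenerate character
of a maximal unipotent subgroup $N_0$. We deduce the spectral decomposition of
$L^2(N_0\backslash G;\psi)$, with its explicit measure and its discrete part,
from the Plancherel theorem for $G$ and one lemma on smooth representations.
The lemma is proved directly from the Bruhat and Cartan decompositions. The
deduction uses no Schwartz spaces, no estimates or asymptotics of matrix
coefficients, and no reduction to supercuspidal representations.
\end{abstract}
\keywords{Whittaker functions, Plancherel formula, stable integrals}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

Let $G$ be a connected quasi-split reductive $p$-adic group, $N_0$ the
unipotent radical of a minimal parabolic subgroup, and $\psi$ a nondegenerate
unitary character of $N_0$. Let $Z$ be either the trivial group or the split
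component $A_G$ of the center, and fix a unitary character $\chi$ of $Z$. We
write $\LW$ for the space of functions with
$\varphi(zng)=\chi(z)\psi(n)\varphi(g)$ that are square integrable on
$ZN_0\bs G$. The group $G$ acts on it by right translation.

This representation was decomposed by Tang \cite{tang} and, independently, by
Delorme \cite{delorme}. Both study wave packets in a Schwartz space on
$N_0\bs G$. Sakellaridis and Venkatesh \cite[\S6.3]{sv} found a shorter route,
made more precise by Beuzart-Plessis \cite[\S2.14]{bp}: integrate the
Plancherel formula of $G$ over $N_0$ against $\psi^{-1}$. The difficulty is that
the integrals of matrix coefficients which arise are divergent. They must be
regularized, exchanged with the spectral integral, and shown to be nonzero on
generic representations.

We follow that route, and settle all three points with one elementary
statement, Lemma \ref{key}. It allows us to replace $N_0$ by a compact open
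subgroup that depends only on the level. The integral is then a multiple of an
orthogonal projection, and what remains is Hilbert space algebra.

To state the result, choose one standard parabolic subgroup $P=MN$ for each
conjugacy class of Levi subgroups. Put $N_*=N_0\cap M$ and
$\psi^M=\psi|_{N_*}$, and let $A_M$ be the split component of the center of $M$.
Let $\EE(M)$ be the set of classes of discrete series representations of $M$ on
which $Z$ acts by $\chi$, and $\EE_{\psi^M}(M)$ the subset of $\psi^M$-generic
ones. Both are countable unions of compact orbits $\{\sigma\otimes\nu\}$, where
$\nu$ runs over the unitary unramified characters of $M$ trivial on $Z$. Put
$W(G|M)=\mathrm{Norm}_G(M)/M$ and
\[
\tilde\mu(\sigma)\,d\sigma
=\frac{\mu(\sigma)\,d\sigma}{|W(G|M)|\,\gamma(G|M)\,c(G|M)^2}.
\]
Here $\mu$, $\gamma$, $c$ and $d\sigma$ are those of Harish-Chandra's
Plancherel formula, recalled in \S\ref{sec:hc}.

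Let $\sigma\in\EE_{\psi^M}(M)$, and let $(\pi_\sigma,I(\sigma))$ be unitarily
induced from the opposite parabolic subgroup $\bar P=M\bar N$. We define norms
on $I(\sigma)$ and on the line $\Wh(\sigma)$ of Whittaker functionals by
\begin{equation}\label{norms}
\|v\|^2=\int_N\|v(n)\|^2\,dn,\qquad
(\lambda,\lambda)_\sigma\,\|x\|^2
=\int_{A_MN_*\bs M}|\lambda(\sigma(m)x)|^2\,dm .
\end{equation}
That the second formula makes sense is part of what we prove. Let $\HH_\sigma$
be the completion of $I(\sigma)\otimes\Wh(\sigma)$, and set
\[
\cI_M=\int^\oplus_{\EE_{\psi^M}(M)}\HH_\sigma\;\tilde\mu(\sigma)\,d\sigma .
\]
This is the sum, over the orbits, of the spaces $\cI_{\sigma,M}$ of
\cite{tang}.

The Jacquet integral $J_\sigma$ attaches to $\xi=v\otimes\lambda$ the Whittaker
function $W_\xi(g)=J_\sigma(\lambda)(\pi_\sigma(g)v)$. We shall see that for
$w\in W(G|M)$ and almost all $\sigma$ there is a canonical unitary map
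$\HH_\sigma\to\HH_{w\sigma}$ which preserves Whittaker functions. Let
$\cI_M^\inv$ be the space of sections compatible with these maps. Equivalently,
$\cI_M^\inv$ is the direct integral of the $\HH_\sigma$ over
$\EE_{\psi^M}(M)/W(G|M)$ for the image of the measure $\tilde\mu(\sigma)\,d\sigma$.

\begin{thm}\label{main}
For every smooth vector $s\in\bigoplus_M\cI_M$ the integral
\[
Ts(g)=\sum_M\int_{\EE_{\psi^M}(M)}W_{s(\sigma)}(g)\,\tilde\mu(\sigma)\,d\sigma
\]
converges absolutely. The map $T$ extends by continuity, vanishes on the
orthogonal complement of $\bigoplus_M\cI_M^\inv$, and gives a $G$-equivariant
unitary surjection
\[
T:\bigoplus_M\cI_M^\inv\longrightarrow\LW .
\]
If $\varphi$ is smooth and compactly supported modulo $ZN_0$, its inverse image
$T^*\varphi$ is determined by
$\la\xi,T^*\varphi(\sigma)\ra=\int_{ZN_0\bs G}W_\xi(g)\overline{\varphi(g)}\,dg$.
\end{thm}

This is the main theorem of \cite{tang}, with the identification of conjugate
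parameters written out as in \cite{delorme}. The identification is needed even
within one orbit. For $SL_2$, for instance, the unramified characters $\nu$ and
$\nu^{-1}$ give the same Whittaker functions. Along the way we find that for
$Z=A_G$ the discrete spectrum is the multiplicity free sum of the generic
discrete series (Corollary \ref{discrete}).

Apart from structure theory and the basic facts on smooth representations, we
quote two results, both also used in \cite{tang}. They are the Plancherel
theorem for $L^2(G)$ (Theorem \ref{hc}), and the bound $\dim\Wh(\sigma)\le1$
for irreducible representations of quasi-split groups \cite{shalika}.

Section 2 proves the key lemma. Section 3 uses it to put a norm on Whittaker
functionals, for which the Jacquet integral is an isometry. Section 4 decomposes
$\LW$ in terms of this norm and determines the discrete spectrum. Section 5
passes to the normalization \eqref{norms} and completes the proof.

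\medskip
\noindent\textbf{Remark.}
The closest earlier work, besides \cite{sv} and \cite{bp}, is that of Lapid and
Mao \cite[\S2]{lm}. The stable integral of a matrix coefficient, its uniformity
in the level, its nondegeneracy and its compatibility with the Jacquet integral
all appear there. They prove stability by means of Jacquet's subrepresentation
theorem, the compact support of supercuspidal coefficients, and the finiteness
of the supercuspidal orbits of a given level. Nondegeneracy takes a further
argument. The statement of Corollary \ref{stable}, phrased for bi-invariant
functions, and the resulting semidefinite form also appear in
\cite[\S2.6]{mw}. In \cite{sv} and \cite{bp} the regularization rests instead on
convergence estimates for tempered coefficients.

Lemma \ref{cell} is due to Casselman and Shalika \cite[Lemma 2.2]{cs}, in the
form given in \cite{lm}. The contraction argument in Lemma \ref{key} is modelled
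on the classical proof that supercuspidal coefficients have compact support
\cite[\S5.3]{cas}. What this paper adds is the direct proof of Lemma \ref{key},
and the observation that nondegeneracy, surjectivity and the square
integrability of Whittaker functions of the discrete series then follow
formally. No result from the works named in this remark is assumed.

\section{The Bruhat and Cartan decompositions of $G$}

\subsection{}\label{sec:notation}
Fix a minimal parabolic subgroup $P_0=M_0N_0$, the maximal split torus
$A_0\subset M_0$, and the set $\Delta$ of simple roots. Nondegeneracy means that
$\psi$ is nontrivial on the root subgroup $N_\alpha$ for every
$\alpha\in\Delta$. Let $K$ be a special maximal compact subgroup in good
position relative to $A_0$. The Haar measures on $G$, $M$, $A_M$, $N$, $\bar N$
and $N_0$ give volume one to the intersection with $K$. The measure on $N_*$ is
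such that $N_0=N_*N$ has the product measure. We use two standard
decompositions.

\emph{Bruhat.} For a standard $P=MN$, the group $G$ is a finite disjoint union
of cells $\bar PwN_0$, with $w$ normalizing $A_0$. The boundary of a cell is a
union of cells of smaller dimension, and the orbit map
$N_0\to\bar P\bs\bar PwN_0$ is open. The unique open cell is
$\bar PN_0=\bar PN\cong\bar P\times N$.

\emph{Cartan.} There is a compact set $\Omega$ with $G=\Omega A^-\Omega$, where
\[
A^-=\{a\in A_0 : |\alpha(a)|\ge1\text{ for all }\alpha\in\Delta\}.
\]

The letter $H$ always denotes a compact open subgroup of $G$, and $U$ a compact
open subgroup of $N_0$. Every compact subset of $N_0$ lies in some $U$, and
similarly for $N_*$, $N$ and $\bar N$. ``For large $U$'' means for all $U$
containing a suitable fixed one.

On a smooth representation $(\pi,V)$, let $e_C$ be the average over a compact
subgroup $C$, and let
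\[
p_U=\frac1{\vol(U)}\int_U\psi(u)^{-1}\pi(u)\,du .
\]
Then $\pi(u)p_U=p_U\pi(u)=\psi(u)p_U$ for $u\in U$, and $p_{U'}p_U=p_{U'}$ for
$U\subset U'$. Let $V(N_0,\psi)$ be the span of the vectors $\pi(n)v-\psi(n)v$
with $n\in N_0$. Put $V_\psi=V/V(N_0,\psi)$. Its dual is the space $\Wh(\pi)$ of
Whittaker functionals. We have
\begin{equation}\label{kernel}
v\in V(N_0,\psi)\iff p_Uv=0\text{ for large }U,
\end{equation}
because $p_U$ kills $\pi(n)v-\psi(n)v$ once $n\in U$, while $v-p_Uv$ always lies
in $V(N_0,\psi)$. In the same way, each element of the span $V(\bar N)$ of the
vectors $\pi(\bar n)v-v$ is killed by $e_C$ for some compact open subgroup
$C\subset\bar N$.

\subsection{}
Let $P=MN$ be standard and $\tau$ any smooth representation of $M$. Let
$I(\tau)$ be the space of functions $v$ on $G$, right invariant under an open
subgroup, with $v(m\bar ng)=\delta_{\bar P}(m)^{1/2}\tau(m)v(g)$. Let
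$I(\tau)^\circ$ be the subspace of those vanishing outside $\bar PN$. Since
$\bar P\bs G$ is compact, restriction to $N$ identifies $I(\tau)^\circ$ with
$C_c^\infty(N,\tau)$.

\begin{lemma}\label{cell}
If $v\in I(\tau)$, then $p_Uv\in I(\tau)^\circ$ for large $U$.
\end{lemma}

\begin{proof}
The finite set of cells that meet the support of $p_Uv$ decreases as $U$ grows.
Replacing $v$ by some $p_Uv$, we may assume that for large $U$ the supports of
$v$ and $p_Uv$ meet the same cells. Suppose that one of these cells is not open,
and take such a cell $D=\bar PwN_0$ of least dimension.

The locally constant function $v$ vanishes on the boundary of $D$, so the
support of $v|_D$ is compact modulo $\bar P$. For large $U$ it lies in
$\bar PwU$, and then so does the support of $p_Uv|_D$.

There is an $\alpha\in\Delta$ with $wN_\alpha w^{-1}\subset\bar N$. Otherwise $w$
would send every simple root, hence every positive root, to a root of $P$. Then
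$w^{-1}Pw$ would be standard, so $w\in P$ and $D$ would be open. Choose
$x\in N_\alpha$ with $\psi(x)\ne1$. If $x\in U$, then
\[
(p_Uv)(w)=(p_Uv)(wxw^{-1}\cdot w)=\psi(x)\,(p_Uv)(w).
\]
So for large $U$ the function $p_Uv$ vanishes at $w$, hence on $\bar PwU$, hence
on $D$. This is a contradiction.
\end{proof}

\subsection{}
The rest of the paper depends on the next lemma.

\begin{lemma}\label{key}
Let $(\pi,V)$ be any smooth representation of $G$, let $v\in V$, and fix $H$.
For large $U$, the function $n\mapsto e_H\pi(n)p_Uv$ has compact support in
$N_0$.
\end{lemma}

\begin{proof}
For each standard $P=MN$, sending $v$ to the function
$g\mapsto\pi(g)v\bmod V(\bar N)$ is a $G$-map from $V$ to $I(\tau)$, where
$\tau=\delta_{\bar P}^{-1/2}\otimes V/V(\bar N)$. By Lemma \ref{cell}, if $U$ is
large then $v'=p_Uv$ satisfies
\begin{equation}\label{cusp}
\pi(g)v'\in V(\bar N)\qquad\text{for all standard $P$ and all }g\notin\bar PN.
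\end{equation}

Suppose that $n_i\to\infty$ in $N_0$ and $e_H\pi(n_i)v'\ne0$ for all $i$. Write
$n_i=x_ia_iy_i$ with $x_i,y_i\in\Omega$ and $a_i\in A^-$. The $n_i$ are
unbounded modulo $A_G$. Passing to a subsequence, we may therefore assume that
$|\alpha(a_i)|\to\infty$ for some $\alpha\in\Delta$, and that $y_i\to y$. Let
$P=MN$ be the maximal standard parabolic subgroup with $N_\alpha\subset N$.
Conjugation by $a_i$ contracts $\bar N$ to $1$ and its Lie algebra
$\bar{\mathfrak n}$ to $0$, uniformly on compact sets. The same is true of
conjugation by $x_ia_i$.

\emph{Case 1: $y\notin\bar PN$.} By \eqref{cusp}, $e_C\pi(y)v'=0$ for some
compact open subgroup $C\subset\bar N$. For large $i$ we have
$\pi(y_i)v'=\pi(y)v'$ and $x_ia_iC(x_ia_i)^{-1}\subset H$. Hence
\[
e_H\pi(n_i)v'=e_H\pi(x_ia_i)\,e_C\,\pi(y)v'=0,
\]
contrary to the choice of $n_i$.

\emph{Case 2: $y\in\bar PN$.} For large $i$ we have $y_i=q_iu_i$, where
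$u_i\in N$ and the $q_i$ converge in $\bar P$. Take $Y\neq0$ in the root space
$\mathfrak g_{-\alpha}\subset\bar{\mathfrak n}$. The vectors $\Ad(q_i)Y$ are
bounded in $\bar{\mathfrak n}$, so
\[
\Ad(n_iu_i^{-1})Y=\Ad(x_ia_i)\Ad(q_i)Y\longrightarrow0 .
\]
But $n_iu_i^{-1}\in N_0$, so the left side is $Y$ plus vectors of weights higher
than $-\alpha$. It cannot tend to $0$.
\end{proof}

\begin{cor}\label{stable}
For each $H$ there is a compact open subgroup $U_H\subset N_0$ such that, on
every smooth representation of $G$, the operator $\vol(U)\,e_Hp_Ue_H$ is the
same for all $U\supset U_H$.
\end{cor}

\begin{proof}
It is enough to prove this in the Hecke algebra of locally constant, compactly
supported measures on $G$. That algebra is a smooth representation under left
translation. Lemma \ref{key}, applied to its element $e_H$, gives a $U_1$ such
that $n\mapsto e_H\,n\,p_{U_1}e_H$ has compact support. Let $U_H$ contain $U_1$
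and this support. For $U\supset U_H$,
\[
\vol(U)\,e_Hp_Ue_H=\vol(U)\,e_Hp_Up_{U_1}e_H
=\int_{N_0}\psi(n)^{-1}\,e_H\,n\,p_{U_1}e_H\,dn .\qedhere
\]
\end{proof}

\section{Whittaker functionals and the Jacquet integral}

\subsection{}
Let $(\pi,V)$ be a smooth representation with an invariant inner product, linear
in the first variable. Then $e_H$ and $p_U$ are orthogonal projections.

\begin{prop}\label{form}
For $v,v'\in V^H$ the number
\begin{equation}\label{B}
B_\pi(v,v')=\int_U\psi(u)^{-1}\la\pi(u)v,v'\ra\,du=\vol(U)\,\la p_Uv,p_Uv'\ra
\end{equation}
is the same for all $U\supset U_H$. The form $B_\pi$ so defined on $V$ descends
to a positive definite inner product on $V_\psi$.
\end{prop}

\begin{proof}
The first assertion is Corollary \ref{stable}. The last expression shows that
$B_\pi(v,v)\ge0$, with equality exactly when $p_Uv=0$ for large $U$. By
\eqref{kernel} this means that $v\in V(N_0,\psi)$.
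\end{proof}

When $V_\psi$ is finite dimensional, we write $|\lambda|$ for the norm on
$\Wh(\pi)$ dual to $B_\pi$. Taking $U=U_H$ in \eqref{B} gives
\begin{equation}\label{bound}
|\lambda(v)|\le\vol(U_H)^{1/2}\,|\lambda|\,\|v\|
\qquad(v\in V^H,\ \lambda\in\Wh(\pi)).
\end{equation}
The constant does not depend on $\pi$. All of this applies equally to
$(M,N_*,\psi^M)$.

\subsection{}\label{sec:jacquet}
Let $P=MN$ be standard and $\sigma$ an irreducible smooth unitary representation
of $M$. Give $I(\sigma)$ the norm in \eqref{norms}. It is $G$-invariant, since
$\int_N$ is the invariant integral of densities on $\bar P\bs G$. For
$v\in I(\sigma)^\circ$ put
\[
E(v)=\int_N\psi(n)^{-1}v(n)\,dn .
\]
The integrand has compact support.

\begin{prop}\label{jacquet}
For each $\lambda\in\Wh(\sigma)$ there is a unique
$J_\sigma(\lambda)\in\Wh(\pi_\sigma)$ that equals $\lambda\circ E$ on
$I(\sigma)^\circ$. The map $J_\sigma:\Wh(\sigma)\to\Wh(\pi_\sigma)$ is
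bijective, and $|J_\sigma(\lambda)|=|\lambda|$.
\end{prop}

\begin{proof}
We use groups $U=U_*U_N$, where $U_*\subset N_*$ normalizes $U_N\subset N$.
There are arbitrarily large groups of this form. For any $v\in I(\sigma)$,
\begin{equation}\label{atone}
\vol(U_N)\,(p_Uv)(1)=p_{U_*}\int_{U_N}\psi(n)^{-1}v(n)\,dn .
\end{equation}
Let $v\in I(\sigma)^\circ$ and let $U$ be large. Then $v$ and $p_Uv$ are
supported in $\bar PU=\bar PU_N$, and $(p_Uv)(n)=\psi(n)(p_Uv)(1)$ for
$n\in U_N$. Therefore
\begin{align*}
B_{\pi_\sigma}(v,v)&=\vol(U)\vol(U_N)\,\|(p_Uv)(1)\|^2\\
&=\vol(U_*)\,\|p_{U_*}E(v)\|^2=B_\sigma(E(v),E(v)).
\end{align*}
The space $I(\sigma)^\circ$ maps onto $I(\sigma)_\psi$ by Lemma \ref{cell}, and
$E$ maps it onto the space of $\sigma$. By Proposition \ref{form}, $E$ induces
an isometric bijection $I(\sigma)_\psi\to\sigma_{\psi^M}$. Its transpose is
$J_\sigma$.
\end{proof}

The bijectivity is the heredity theorem of Rodier \cite{rodier,cs}. The usual
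analytically continued Jacquet integral is a Whittaker functional equal to
$\lambda\circ E$ on $I(\sigma)^\circ$, so it is our $J_\sigma(\lambda)$.
Moreover, for every $v\in I(\sigma)$ and large $U=U_*U_N$,
\begin{equation}\label{jlimit}
J_\sigma(\lambda)(v)=\int_{U_N}\psi(n)^{-1}\lambda(v(n))\,dn .
\end{equation}
Indeed, by \eqref{atone} neither side changes when $v$ is replaced by $p_{U_1}v$
with $U_1\subset U$, so we may take $v\in I(\sigma)^\circ$.

Restriction to $K$ realizes all the $I(\sigma\otimes\nu)$ on one inner product
space, and the normed space $\Wh(\sigma\otimes\nu)$ does not depend on $\nu$. By
\eqref{jlimit}, the function
$\nu\mapsto J_{\sigma\otimes\nu}(\lambda)(\pi_{\sigma\otimes\nu}(g)v)$ is a
pointwise limit of a sequence of continuous functions. This gives the
measurability of the fields and sections below.

\section{The Whittaker transform and the discrete spectrum}

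\subsection{}\label{sec:hc}
From now on, functions in $C_c^\infty(G)$ and $L^2(G)$ transform under $Z$ by
$\chi$. Their supports, and integrals over $G$, are taken modulo $Z$.

We recall the quantities in Harish-Chandra's formula \cite{wald}. Their values
play no part in the argument. Writing $\bar n\in m_P(\bar n)NK$, put
\[
\gamma(G|M)=\int_{\bar N}\delta_P(m_P(\bar n))\,d\bar n,\qquad
c(G|M)=\gamma(G|M)^{-1}\prod_\alpha\gamma(M_\alpha|M).
\]
Here $\alpha$ runs over the reduced roots of $A_M$ in $N$, and $M_\alpha$ is the
centralizer of $(\ker\alpha)^0$. The composite of the standard intertwining
operators $I_P^G\sigma\to I_{\bar P}^G\sigma\to I_P^G\sigma$ is a scalar
$j(\sigma)$, and $\mu(\sigma)=c(G|M)^2\gamma(G|M)^2j(\sigma)^{-1}$. The central
character maps $\EE(M)$ to a coset of the dual group of $A_M/Z$, and $d\sigma$
is locally the pullback of the dual Haar measure. Let $\deg(\sigma)$ be the
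formal degree relative to $M/A_M$. The functions $\mu$ and $\deg$ and the
measure $d\sigma$ are invariant under $W(G|M)$, which acts freely outside a null
set. Put
\[
X=\coprod_M\EE(M),\qquad
d\rho(\sigma)=\deg(\sigma)\,\tilde\mu(\sigma)\,d\sigma .
\]

Let $\cV_\sigma$ be the completion of the admissible representation $I(\sigma)$,
and $\cV_\sigma^*$ its continuous dual. Consider the Hilbert spaces
\[
\cL=\int_X^\oplus\cV_\sigma\mathbin{\hat\otimes}\cV_\sigma^*\;d\rho(\sigma),
\qquad
\cL_\psi=\int_X^\oplus\cV_\sigma\otimes\Wh(\pi_\sigma)\;d\rho(\sigma),
\]
with $G$ acting on the first factor and the norm $|\cdot|$ on $\Wh(\pi_\sigma)$.
A unitary equivalence $A:\pi_\sigma\to\pi_{w\sigma}$ gives a map
$v\otimes\ell\mapsto Av\otimes(\ell\circ A^{-1})$ between the fibers of either
space. This map is unitary. For $\cL_\psi$ the reason is that $B_\pi$ depends
only on the unitary representation $\pi$. If $\pi_\sigma$ is irreducible, the map
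does not depend on the choice of $A$. Let $\cL^\inv$ and $\cL_\psi^\inv$ be the
closed subspaces of sections compatible with these maps almost everywhere.

\begin{thm}[Harish-Chandra]\label{hc}
For almost all $\sigma\in X$ the representation $\pi_\sigma$ is irreducible, and
for $w\in W(G|M)$ there are unitary equivalences $\pi_\sigma\to\pi_{w\sigma}$
depending measurably on $\sigma$. For $f\in C_c^\infty(G)$ define $\hat f$ by
\[
\la v\otimes\ell,\hat f(\sigma)\ra=\ell(\pi_\sigma(\bar f)v),\qquad
\pi_\sigma(\bar f)=\int_G\overline{f(g)}\,\pi_\sigma(g)\,dg .
\]
Then $f\mapsto\hat f$ extends to a unitary $G$-map from $L^2(G)$ onto
$\cL^\inv$. In particular, for the Hilbert--Schmidt inner product,
\begin{equation}\label{parseval}
\int_X\la\pi_\sigma(\bar f_1),\pi_\sigma(\bar f_2)\ra_\HS\,d\rho(\sigma)
=\int_G\overline{f_1(g)}f_2(g)\,dg .
\end{equation}
\end{thm}

This is the $L^2$ form of \cite[Th\'eor\`emes VII.2.5 and VIII.1.1]{wald}. For
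the first sentence see \cite[IV.1--IV.2]{wald}. The theorem is stated there for
$Z=1$, and the case $Z=A_G$ follows as usual by Fourier inversion on $A_G$.

\subsection{}
For $f\in C_c^\infty(G)$ let $f_\psi(g)=\int_{N_0}\psi(n)^{-1}f(ng)\,dn$. Every
$\varphi$ in the dense subspace $\CW$ of $\LW$ has this form. One takes
$f=\beta\varphi$, where $\beta$ is locally constant and compactly supported on
$G/Z$, and $\int_{N_0}\beta(ng)\,dn=1$ on the support of $\varphi$.

For $v\in I(\sigma)$ and $\lambda\in\Wh(\pi_\sigma)$ put
$W_{v\otimes\lambda}(g)=\lambda(\pi_\sigma(g)v)$. Define the Whittaker transform
$\cF\varphi(\sigma)\in\cV_\sigma\otimes\Wh(\pi_\sigma)$ of $\varphi=f_\psi$ by
\begin{equation}\label{transform}
\la v\otimes\lambda,\cF\varphi(\sigma)\ra
=\int_{ZN_0\bs G}W_{v\otimes\lambda}(g)\overline{\varphi(g)}\,dg
=\lambda(\pi_\sigma(\bar f)v).
\end{equation}
The last expression is continuous in $v$, by \eqref{bound}. It is clear from
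\eqref{transform} that $\cF$ is $G$-equivariant, and that $\cF\varphi$ is
compatible with the maps between fibers described in \S\ref{sec:hc}.

\begin{thm}\label{abstract}
The map $\cF$ extends to a unitary map from $\LW$ onto $\cL_\psi^\inv$. For a
smooth vector $s\in\cL_\psi$, the adjoint is given by the absolutely convergent
integral
\begin{equation}\label{adjoint}
\cF^*s(g)=\int_XW_{s(\sigma)}(g)\,d\rho(\sigma).
\end{equation}
\end{thm}

\begin{proof}
\emph{Isometry.} Let $\varphi=f_\psi$, with $f$ left invariant under $H$. Then
$\pi_\sigma(\bar f)$ has image in $I(\sigma)^H$. Let $(v_i)$ be an orthonormal
basis of $\cV_\sigma$. By \eqref{transform} and \eqref{B}, for every
$U\supset U_H$ and every $\sigma$,
\begin{align*}
\|\cF\varphi(\sigma)\|^2
&=\sum_iB_{\pi_\sigma}\bigl(\pi_\sigma(\bar f)v_i,\pi_\sigma(\bar f)v_i\bigr)\\
&=\int_U\psi(u)^{-1}
\la\pi_\sigma(u)\pi_\sigma(\bar f),\pi_\sigma(\bar f)\ra_\HS\,du .
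\end{align*}
The group $U$ is compact and the integrand is bounded by
$\|\pi_\sigma(\bar f)\|_\HS^2$. So Fubini's theorem and \eqref{parseval} give
\[
\|\cF\varphi\|^2=\int_U\psi(u)^{-1}\int_G\overline{f(u^{-1}g)}f(g)\,dg\,du .
\]
The inner integral has compact support as a function of $u\in N_0$. Taking $U$
to contain this support, we get
$\|\cF\varphi\|^2=\int_Gf\,\overline{f_\psi}=\|\varphi\|^2$.

\emph{Surjectivity.} By \eqref{bound}, the formula
$v\otimes\lambda\mapsto v\otimes(\lambda\circ e_H)$ defines a bounded $G$-map
\[
r_H:\cL_\psi^\inv\longrightarrow\cL^\inv .
\]
If $r_Hs=0$ for all $H$ in a countable basis of neighborhoods of $1$, then
$s=0$, because $I(\sigma)=\bigcup_HI(\sigma)^H$. Comparing \eqref{transform}
with the definition of $\hat f$ gives
\[
\la r_Hs,\hat f\ra=\la s,\cF((e_H*f)_\psi)\ra\qquad(f\in C_c^\infty(G)).
\]
The $\hat f$ are dense in $\cL^\inv$. Hence any $s\in\cL_\psi^\inv$ orthogonal
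to the image of $\cF$ has $r_Hs=0$ for all $H$, and is zero.

\emph{The adjoint.} Let $s\neq0$ be fixed by $H$. It is supported on the set of
$\sigma$ with $I(\sigma)^H\ne0$. This set has finite measure: there is an $f$
supported on $ZH$ with $\pi_\sigma(\bar f)=e_H$ for all $\sigma$, and then
\eqref{parseval} reads $\int_X\dim I(\sigma)^H\,d\rho=\|f\|^2$.

Each $s(\sigma)$ is a pure tensor, because
$\dim\Wh(\pi_\sigma)=\dim\Wh(\sigma)\le1$. So \eqref{bound} gives
$|W_{s(\sigma)}(g)|\le\vol(U_{gHg^{-1}})^{1/2}\|s(\sigma)\|$. By the
Cauchy--Schwarz inequality, the integral in \eqref{adjoint} converges absolutely
to a right $H$-invariant function $\Phi$. For $\varphi\in\CW$, the integral of
$\Phi\bar\varphi$ over $ZN_0\bs G$ is a finite sum, and by \eqref{transform} it
equals $\la s,\cF\varphi\ra$. Thus $\Phi=\cF^*s$.
\end{proof}

\subsection{}
We can now read off the discrete spectrum.

\begin{cor}\label{discrete}
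Let $Z=A_G$.
\begin{enumerate}
\item If $\sigma\in\EE(G)$, $v$ is a smooth vector of $\sigma$ and
$\lambda\in\Wh(\sigma)$, then
\[
\int_{A_GN_0\bs G}|\lambda(\sigma(g)v)|^2\,dg
=\deg(\sigma)^{-1}\,|\lambda|^2\,\|v\|^2 .
\]
\item The irreducible subrepresentations of $\LW$ are exactly the
$\psi$-generic members of $\EE(G)$, and each occurs once.
\end{enumerate}
\end{cor}

\begin{proof}
The point $\sigma$ is an atom of $\rho$ of mass $\deg(\sigma)$. Let
$s\in\cL_\psi^\inv$ equal $v\otimes\lambda$ at $\sigma$ and $0$ elsewhere. Then
$\|s\|^2=\deg(\sigma)|\lambda|^2\|v\|^2$ and
$\cF^*s=\deg(\sigma)W_{v\otimes\lambda}$. The equality $\|\cF^*s\|=\|s\|$ gives
(1). In particular every generic member of $\EE(G)$ occurs.

Conversely, let $\Pi$ be an irreducible closed subrepresentation. Some $r_H\cF$
is nonzero on $\Pi$. So $\Pi$ embeds in $\cL^\inv\cong L^2(G)$ and belongs to
the discrete series. Evaluation at $1$ is a nonzero Whittaker functional on its
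smooth vectors, and this functional determines the embedding. Hence $\Pi$ is
generic and occurs once.
\end{proof}

\section{The Plancherel formula for $L^2(N_0\backslash G;\psi)$}

\subsection{}
Only a change of normalization remains.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma\in\EE(M)$. Apply Corollary \ref{discrete}(1) to the group $M$, with
$\chi$ the character by which $A_M$ acts in $\sigma$. It shows that the second
formula in \eqref{norms} defines a norm. With Proposition \ref{jacquet} we get
\[
(\lambda,\lambda)_\sigma=\deg(\sigma)^{-1}|\lambda|^2
=\deg(\sigma)^{-1}|J_\sigma(\lambda)|^2 .
\]
The same proposition shows that $\Wh(\pi_\sigma)=0$ unless $\sigma$ is generic.
Since $d\rho=\deg(\sigma)\tilde\mu(\sigma)\,d\sigma$, the fiberwise formula
\[
\iota(v\otimes\lambda)=\deg(\sigma)^{-1}\,v\otimes J_\sigma(\lambda)
\]
defines a unitary $G$-map $\iota$ from $\bigoplus_M\cI_M$ onto $\cL_\psi$.

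Transport the maps between fibers of \S\ref{sec:hc} by $\iota$. As
$\deg(w\sigma)=\deg(\sigma)$, we obtain unitary maps
$\HH_\sigma\to\HH_{w\sigma}$ which preserve Whittaker functions. These are the
maps announced in the introduction, and $\iota$ carries $\bigoplus_M\cI_M^\inv$
onto $\cL_\psi^\inv$.

By \eqref{adjoint}, the integral defining $Ts$ converges absolutely and equals
$\cF^*\iota s$. Thus $T=\cF^*\iota$ and $T^*=\iota^{-1}\cF$. All the assertions
now follow from Theorem \ref{abstract} and \eqref{transform}.
\end{proof}

Since $T^*$ takes smooth vectors to smooth vectors and $TT^*=1$, we also have
pointwise inversion.

\begin{cor}
If $\varphi\in\LW$ is fixed by an open subgroup of $G$, then for every $g\in G$
\[
\varphi(g)=\sum_M\int_{\EE_{\psi^M}(M)}
W_{T^*\varphi(\sigma)}(g)\,\tilde\mu(\sigma)\,d\sigma ,
\]
and the integrals converge absolutely. \qed
\end{cor}

This applies in particular to Schwartz functions. We have not needed, and do not
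reprove, the description of the Schwartz space by smooth sections given in
\cite{tang,delorme}.

\subsection{}
The constant in $\tilde\mu$ is tied to the norm \eqref{norms} on $I(\sigma)$.
If one uses $\int_K\|v(k)\|^2\,dk=\gamma(G|M)^{-1}\|v\|^2$ instead, then
$\tilde\mu$ must be divided by $\gamma(G|M)$ once more.

As a check, take $G=PGL_2$, with residue field of order $q$ and $\psi$ of
conductor the ring of integers. Let $\varphi$ be supported on $N_0K$ and equal
to $1$ on $K$. Parametrize the unitary unramified characters $\sigma$ of $M_0$
by $z$ in the unit circle, and let $\lambda$ be the identity functional. The
spherical vector with $v(1)=1$ has $\|v\|^2=\gamma=1+q^{-1}$, and
\[
|J_\sigma(\lambda)(v)|=|1-q^{-1}z^2|,\qquad
\tilde\mu(\sigma)=\frac\gamma2\,\frac{|1-z^2|^2}{|1-q^{-1}z^2|^2}.
\]
So $\|T^*\varphi\|^2$ is the mean of $\frac12|1-z^2|^2$ over the circle, which
is $1=\|\varphi\|^2$.

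\end{document}
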